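\documentclass{article}
\usepackage{times,mathptmx,amsmath,amsthm}

\newcommand{\Z}{{\bf Z}}
\newcommand{\AD}{\operatorname{AD}}
\newcommand{\Tmin}{T_{\rm min}}
\renewcommand{\refname}{Bibliography}

\begin{document}

\title{Null vectors and domino tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Elkies, Kuperberg,
Larsen, and Propp that counts domino tilings of the Aztec diamond by rank and
by number of vertical dominoes. A look at one extremal domino shows that the
generating function is a determinant. Each factor of the formula then comes
from a null vector built out of a geometric progression, and a comparison of
degrees shows that there are no other factors. The proof uses no height
functions, no lattice paths, and no induction on the order of the diamond.
\end{abstract}

\section{Introduction}

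A {\bf cell} is a unit square with corners in $\Z^2$, and a {\bf domino} is a
pair of cells with a common side. For $n \geq 1$, the {\bf Aztec diamond of
order $n$} consists of the cells contained in the region $|X|+|Y| \leq n+1$,
that is, the cells whose centers satisfy
$$|X+Y| \leq n \quad \mbox{and} \quad |X-Y| \leq n .$$
A {\bf tiling} is a partition of these cells into dominoes. The rows of the
diamond have even length, so exactly one tiling, $\Tmin$, has no vertical
dominoes.

A {\bf block} is a 2-by-2 square of cells of the diamond. A {\bf move} replaces
two horizontal dominoes that fill a block by two vertical ones, or the reverse.
The {\bf rank} $r(T)$ of a tiling $T$ is the length of a shortest sequence of
moves joining $T$ to $\Tmin$. Write $2v(T)$ for the number of vertical dominoes
in $T$, and sum over all tilings to form
$$\AD(n;x,q) = \sum_T x^{v(T)} q^{r(T)} .$$
Elkies, Kuperberg, Larsen, and Propp \cite{EKLP} proved the following.

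\vspace{0.2in}

{\sc Theorem:} Every tiling has finite rank, and
$$\AD(n;x,q) = \prod_{k=0}^{n-1} (1+xq^{2k+1})^{n-k} .$$

\vspace{0.2in}

Taking $x=q=1$ shows that there are $2^{n(n+1)/2}$ tilings. This special case
has several short proofs, among them the lattice path arguments of
\cite{BK,EF} and the arrow-reversing argument of Fendler and Grieser \cite{FG},
which also keeps track of $x$. Those proofs do not treat the rank. For the full
theorem, the original argument first expresses the rank through height
functions and then relates the diamonds of orders $n$ and $n-1$ by domino
shuffling. Later work replaces shuffling by graph transformations \cite{Ci,Pr}
or by condensation \cite{Kuo,YYZ}; these evaluate weighted sums, which must
still be tied to the rank. Other proofs encode a tiling as a family of paths
\cite{Kam} or as a sequence of interlacing partitions \cite{BCC}.

The proof below works with the dominoes themselves, for one fixed $n$. In
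section 2 we show that any tiling other than $\Tmin$ admits a move of a certain
kind. In section 3 this fact identifies $\AD(n;x,q)$ with a determinant,
accounting for the rank and for the signs at the same time. In section 4 we
evaluate the determinant, much as one evaluates Vandermonde's. Nothing about
tilings or matchings is quoted along the way. We end by tracing the sources of
the ideas.

\section{Lowering moves}

Call a lattice point $(X,Y)$ {\bf even} or {\bf odd} according to the parity of
$X+Y+n+1$, and give each block the parity of its center. The even points are
$$p_{kl} = (k+l-n-1,\ l-k) \qquad (k,l \in \Z).$$
Exactly one of the two left corners of a cell is even. Let $B_{kl}$ be the cell
whose lower left corner is $p_{kl}$, and $W_{kl}$ the cell whose upper left
corner is $p_{kl}$; call these {\bf black} and {\bf white}, respectively. The
cells of the diamond are
$$B_{kl} \ \ (1 \leq k \leq n,\ 0 \leq l \leq n)
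\qquad \mbox{and} \qquad
W_{kl} \ \ (0 \leq k \leq n,\ 1 \leq l \leq n),$$
so there are $n(n+1)$ of each color. The four cells around $p_{kl}$ are
\begin{equation}
\label{block}
\renewcommand{\arraystretch}{1.8}
\begin{array}{|c|c|}
\hline
W_{k-1,l} & B_{kl} \\
\hline
B_{k,l-1} & W_{kl} \\
\hline
\end{array}
\end{equation}
The two cells of a domino share exactly one even corner $p_{kl}$. If the domino
lies in the diamond, then its black cell forces $1 \leq k \leq n$ and its white
cell forces $1 \leq l \leq n$, so all of (\ref{block}) lies in the diamond.
Thus {\it every domino in the diamond is the top, bottom, left, or right half
of exactly one even block.}

A move is {\bf lowering} if it turns a vertical pair horizontal in an even
block, or a horizontal pair vertical in an odd block. Every move is either
lowering or the inverse of a lowering move.

\vspace{0.2in}

{\sc Lemma 1:} Every tiling $T \neq \Tmin$ admits a lowering move.

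\vspace{0.2in}

Proof: Some domino of $T$ is vertical, hence the left or right half of an even
block. The reflection $X \mapsto -X$ preserves the diamond and all parities, so
we may assume that $T$ contains the left half of an even block. Choose such a
domino $d$ as far to the right as possible, and let $p$ be the center of its
block.

If the other two cells of the block form a domino of $T$, we have a lowering
move at $p$. Otherwise neither of them is covered by a vertical domino, for
that domino would be $d+(1,1)$ or $d+(1,-1)$, the left half of an even block
farther to the right. So both are covered by horizontal dominoes, which must
extend away from $d$. These fill the odd block centered at $p+(1,0)$, and we
have a lowering move there. \qed

\section{Determinants}

Let $a_1,\dots,a_n,b_1,\dots,b_n$ be variables. Give weight $a_k$ to the left
half of the block (\ref{block}), weight $b_k$ to its right half, and weight $1$
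to every horizontal domino. Let $K$ be the square matrix with a row for each
white cell and a column for each black cell, whose entry is the weight of the
domino that the two cells form, or $0$ if they are not adjacent. Order the rows
and columns so that the dominoes of $\Tmin$ lie on the main diagonal.

The permutations that contribute to the determinant are exactly the tilings, so
$$\det K = \sum_T w(T),$$
where $w(T)$ is the sign of the permutation times the product of the weights of
the dominoes of $T$. In particular $w(\Tmin)=1$.

\vspace{0.2in}

{\sc Lemma 2:} Every tiling $T$ has finite rank, and under the substitution
\begin{equation}
\label{subst}
a_k = q^{-2k}, \qquad b_k = -xq^{2k+1}
\end{equation}
we have $w(T) = x^{v(T)} q^{r(T)}$.

\vspace{0.2in}

Proof: Turning a horizontal pair vertical changes the permutation by a
transposition, so it multiplies $w$ by minus the product of the two new
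weights. For the even block centered at $p_{kl}$, this factor is
$$-a_k b_k = xq .$$
An odd block, centered at $p_{kl}+(1,0)$ say, consists of the right half of the
block at $p_{kl}$ and the left half of the block at $p_{k+1,l+1}$, so its
factor is
$$-a_{k+1} b_k = xq^{-1} .$$

Let $\rho(T)$ be the exponent of $q$ in the monomial $w(T)$. By these two
formulas, a lowering move decreases $\rho$ by $1$, and no move changes
$w(T)/(x^{v(T)} q^{\rho(T)})$. Starting from $T$, make lowering moves for as
long as possible. The process stops, since $\rho$ decreases and there are
finitely many tilings, and by Lemma 1 it stops at $\Tmin$. As $w(\Tmin)=1$, it
follows that $w(T) = x^{v(T)} q^{\rho(T)}$ and that we made exactly $\rho(T)$
moves. No shorter sequence reaches $\Tmin$, because each move changes $\rho$ by
$\pm 1$. Hence $r(T)=\rho(T)$. \qed

\section{Null vectors}

We now let the $a_k$ and $b_k$ be independent variables again.

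\vspace{0.2in}

{\sc Lemma 3:}
$$\det K = \prod_{1 \leq i \leq j \leq n} (1-a_i b_j) .$$

\vspace{0.2in}

Proof: Fix $i \leq j$, and give the variables any complex values with
$a_i b_j = 1$. We claim that $K$ is singular. Regard $K$ as a linear map from
formal combinations of black cells to formal combinations of white cells. Put
$t=-a_i$ and
$$e_k = \sum_{l=0}^{n} t^l B_{kl} \quad (1 \leq k \leq n), \qquad
f_k = \sum_{l=1}^{n} t^{l-1} W_{kl} \quad (0 \leq k \leq n).$$
Reading off the four dominoes in each block (\ref{block}), we get
\begin{align*}
K e_k &= \sum_{l=1}^{n} \Big( t^l \, (W_{k-1,l} + b_k W_{kl})
          + t^{l-1} (a_k W_{k-1,l} + W_{kl}) \Big) \\
      &= (t+a_k) \, f_{k-1} + (1+t b_k) \, f_k .
\end{align*}
Now $t+a_i=0$ and $1+tb_j=0$. So $K$ sends the $j-i+1$ vectors $e_i,\dots,e_j$
into the span of the $j-i$ vectors $f_i,\dots,f_{j-1}$ (the zero space, if
$i=j$). The $e_k$ are independent, being non-zero with disjoint supports. Hence
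$K$ has a null vector, as claimed.

The polynomial $\det K$ therefore vanishes wherever the irreducible polynomial
$1-a_ib_j$ does, and so is divisible by it. These $n(n+1)/2$ irreducible
polynomials are pairwise non-proportional, so their product divides $\det K$.
The product has degree $n(n+1)$, while $\det K$ has degree at most $n(n+1)$,
this being the size of $K$. Thus the two agree up to a constant factor. Both
have constant term $1$, since $\Tmin$ is the only tiling without vertical
dominoes. \qed

\vspace{0.2in}

Under the substitution (\ref{subst}), Lemmas 2 and 3 give
$$\AD(n;x,q) = \det K = \prod_{1 \leq i \leq j \leq n} (1+xq^{2(j-i)+1}) .$$
For $0 \leq k \leq n-1$ there are $n-k$ pairs with $j-i=k$. This proves the
Theorem.

\section{Epilogue}

We close with four remarks on how the argument relates to earlier ones.

First, lowering a tiling until it becomes minimal is the strategy of Thurston
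\cite{Th} and of \cite[section 2]{EKLP}, and the idea of writing the rank as a
sum of contributions from vertical dominoes comes from \cite[section 6]{EKLP}.
In those papers the move is located with the help of a height function.
Lemma 1 locates it directly, so that heights need not be constructed,
characterized, or compared.

Second, $K$ is a matrix of the kind introduced by Kasteleyn \cite{Kas} and
Percus \cite{Pe}, and the two factors computed in Lemma 2 are face curvatures
in the sense of Kuperberg \cite{Ku1}. We did not need Kasteleyn's theorem on
signs, because the moves that compute the rank also carry the sign from one
tiling to the next.

Third, the identity in Lemma 3 is not new. It is a signed form of Stanley's
multivariate formula, which is announced in the last section of \cite{EKLP} and
proved by recursion on $n$ in \cite{Ya,Ci,YYZ,BT}. Our way of evaluating the
determinant is an instance of the standard method of identification of factors
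\cite{Kr}. Kuperberg \cite{Ku2} comments on that method in his study of
Kasteleyn--Percus matrices, where he also finds the Smith normal form of the
unweighted matrix of the Aztec diamond. The null vectors of section 4 are
finite relatives of Kenyon's discrete exponentials \cite{Ke}; Boutillier and de
Tili\`ere \cite{BT} use such functions to invert the matrix, and another
approach to the inverse appears in \cite{Tau}. What is offered here as new is
the pair of arguments for Lemmas 1 and 3, which we have not seen elsewhere. (We
have not been able to consult Yang's thesis \cite{Ya}, which \cite{EKLP} also
cites for a Pfaffian computation of the number of tilings.)

Fourth, unlike shuffling, the proof yields no bijection with strings of bits.
It does give a reason for each factor of the formula. Every black diagonal of
the diamond is one cell longer than the white diagonals beside it, so $K$
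carries a geometric progression along the former to geometric progressions
along the latter, with no boundary terms. The factor $1-a_ib_j$ vanishes
exactly when a single ratio $t$ seals off the band of black diagonals
$i,\dots,j$ on both sides.

\end{document}
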